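\documentclass[letterpaper,10pt,reqno]{amsart}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[colorlinks=true]{hyperref}
\usepackage[left=3.2cm,right=3.2cm,bottom=3.4cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label={\upshape(\alph*)}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{Loops and large deviations at infinity}
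\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37D35, 37A10, 60F10}

\begin{abstract}
We give a short proof of the level-1 large deviation theorem of Iommi, Jordan and Velozo for suspension flows over countable Markov shifts, including its part at infinity. The lower bounds are obtained by concatenating periodic orbits, each one chosen according to the sign of the sum accumulated so far. No approximation of invariant measures, differentiation of the pressure or semicontinuity of the entropy is needed. We also show that exponential decay for strongly positive recurrent potentials holds without the hypothesis $s_\infty(f)<1$.
\end{abstract}

\maketitle

\section{Introduction}

For an equilibrium state of a compact hyperbolic system, the probability of an atypical time average decays exponentially, and the exponent is a Legendre transform of the pressure. This goes back to Kifer \cite{k} and Young \cite{y}. When the phase space is not compact, an orbit can also be atypical by spending almost all of its time far away. The cost of doing so is measured by the \emph{pressure at infinity}, studied in \cite{rs,v} for countable Markov shifts and in \cite{gnst} for geodesic flows. Level-2 results for countable alphabets can be found in \cite{ta,irv}.

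Iommi, Jordan and Velozo \cite[Theorem 1.1]{ijv} recently determined both exponents for suspension flows over countable Markov shifts. Their lower bounds pass through invariant measures. They prove a variational principle at infinity and the pressure density of compactly supported ergodic measures, describe the subgradients of both pressures, and deduce variational formulas for the rate functions. The Shannon--McMillan--Breiman theorem then converts measures back into orbits. The strict negativity of the rate comes from compactness and semicontinuity theorems for measures that lose mass, which rest on \cite{v}.

Both pressures, however, are defined by sums over periodic orbits, and the equilibrium state of a cylinder is comparable to a term of such a sum. In this article we prove the theorem by working with these sums throughout.

Let $(Y,\Phi)$ be the suspension semiflow with roof $\tau$ over a countable Markov shift $(\Sigma,\sigma)$ with alphabet $\N$. Write $K_m=\bigcup_{i\le m}[i]$, let $\widetilde K_m$ be the part of $Y$ above $K_m$, and let $\chi_m$ be the characteristic function of $\widetilde K_m$. For $\varphi:Y\to\R$ put
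\[
\Delta_\varphi(x)=\int_0^{\tau(x)}\varphi(x,t)\dd t,\qquad A_T\varphi(y)=\frac1T\int_0^T\varphi(\Phi_sy)\dd s .
\]
The sets to be measured are
\begin{align*}
R_T(m)&=\widetilde K_m\cap\Phi_T^{-1}\widetilde K_m, & R_T(m;Q,M)&=R_T(m)\cap\{A_T\chi_M<1/Q\},\\
Y^g_T(\gamma)&=R_T(m)\cap\{A_Tg>\gamma\}, & Y^g_T(\gamma;Q,M)&=R_T(m;Q,M)\cap\{A_Tg>\gamma\},
\end{align*}
and the rate functions are
\[
I^{f,g}(\gamma)=\inf_{q\ge0}P^\Phi\big(f+q(g-\gamma)\big),\qquad
I^{f,g}_\infty(\gamma)=\inf_{q\ge0}P^\Phi_\infty\big(f+q(g-\gamma)\big).
\]
The pressure $P^\Phi$ and the pressure at infinity $P^\Phi_\infty$ are recalled in Section \ref{sec:pressure}. So are $\beta(g)$ and $\beta_\infty(g)$, the largest mean of $g$ and its largest mean at infinity. A potential $f$ is \emph{strongly positive recurrent} (SPR) if $P^\Phi_\infty(f)<P^\Phi(f)$.

\begin{theorem}\label{thm:main}
Assume that $(\Sigma,\sigma)$ is topologically mixing and that $\inf\tau>0$. Let $f,g:Y\to\R$ be continuous, with $g$ bounded. Assume that $\tau$, $\Delta_f$ and $\Delta_g$ have summable variations, that $\tau$ and $\Delta_f$ are bounded on each cylinder $[b]$, that $P^\Phi(f)=0$, and that $f$ has an equilibrium state $\nu_f$. Then the following holds for every sufficiently large $m\in\N$.
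\begin{enumerate}
\item If $\gamma<\beta(g)$, then
\[
\lim_{T\to\infty}\frac1T\log\nu_f\big(Y^g_T(\gamma)\big)=I^{f,g}(\gamma).
\]
If $f$ is SPR, then $I^{f,g}(\gamma)<0$ for every $\gamma>\int g\dd\nu_f$.
\item If $\gamma<\beta_\infty(g)$ and $I^{f,g}_\infty(\gamma)>-\infty$, then for all $Q,M\in\N$,
\begin{align*}
I^{f,g}_\infty(\gamma)&\le\liminf_{T\to\infty}\frac1T\log\nu_f\big(Y^g_T(\gamma;Q,M)\big)\\
&\le\limsup_{T\to\infty}\frac1T\log\nu_f\big(Y^g_T(\gamma;Q,M)\big)\le I^{f,g}_\infty(\gamma)+\delta(Q,M),
\end{align*}
where $\delta(Q,M)\to0$ as $Q,M\to\infty$. If $f$ is SPR, then $I^{f,g}_\infty(\gamma)<0$ for every $\gamma$.
\item If $I^{f,g}_\infty(\gamma)=-\infty$, then
\[
\lim_{Q,M\to\infty}\limsup_{T\to\infty}\frac1T\log\nu_f\big(Y^g_T(\gamma;Q,M)\big)=-\infty .
\]
\end{enumerate}
\end{theorem}

This contains \cite[Theorem 1.1]{ijv}. There, the negativity in (a) is obtained under the further hypothesis that $s_\infty(f)=\inf\{t\ge0:P^\Phi(tf)<\infty\}$ is smaller than $1$. That hypothesis can therefore be dropped from \cite[Corollary 1.2]{ijv} as well.

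\begin{corollary}\label{cor:decay}
In the setting of Theorem \ref{thm:main}, let $f$ be SPR. For all $m\in\N$ and $\epsilon>0$, the $\nu_f$-measure of $R_T(m)\cap\{|A_Tg-\int g\dd\nu_f|>\epsilon\}$ decays exponentially in $T$. So does that of $R_T(m;Q,M)$, if $Q$ and $M$ are large.
\end{corollary}

The main point is the lower bound. Take $\gamma=0$, and divide the periodic orbits through a fixed symbol into two classes according to the sign of the integral of $g$. By the intermediate value theorem, either the positive class is already large enough, or there is a $q>0$ for which both classes have pressure at least $I^{f,g}(0)$ with respect to $f+qg$. We concatenate orbits, always taking the next one from the class that moves the accumulated integral back towards zero. The integral stays bounded, so the term $qg$ changes the weights only by a bounded factor. The same argument, applied to orbits that rarely visit $\widetilde K_M$, gives the lower bound at infinity.

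From the thermodynamic formalism we only need to know that $\nu_f$ comes from an ergodic measure with the weak Gibbs property (Theorem \ref{thm:gibbs}), a classical fact on which \cite{ijv} also relies. No result of \cite{ijv} or \cite{v} is used.

Several ingredients have precedents. Our upper bound is the closing argument of \cite[Section 6.1]{ijv}. The pressure of a collection of words was studied by Jaerisch, Kesseb\"ohmer and Lamei \cite{jkl}. Proving lower bounds by concatenation goes back to Lanford \cite{l}; see \cite{cp} for Cram\'er's theorem and \cite{z} for renewal processes. Controlling a sum by alternating positive and negative blocks is the idea behind Riemann's rearrangement theorem, and behind the flip-flop families of Bochi, Bonatti and D\'iaz \cite{bbd}. Finally, Proposition \ref{prop:spr} combines a standard block argument with the exponential recurrence of SPR potentials, which for geodesic flows is proved in \cite{gnst}.

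\medskip
{\bf Organization of the article.} Section \ref{sec:susp} fixes notation and recalls the weak Gibbs property. Section \ref{sec:pressure} contains the definitions of the pressures. In Section \ref{sec:rate} we study the rate functions and prove their negativity. In Section \ref{sec:ldp} we prove the upper and lower bounds and deduce Theorem \ref{thm:main}.

\section{Suspension flows over countable Markov shifts}\label{sec:susp}

The hypotheses of Theorem \ref{thm:main} are in force from now on. The letter $C$ denotes a positive constant that may change from line to line. It never depends on $T$, nor on the word or point under consideration.

The shift is one-sided, $|v|$ is the number of letters of a word $v$, and $S_n\phi=\sum_{i<n}\phi\circ\sigma^i$. A function $\phi:\Sigma\to\R$ has \emph{summable variations} if $\sum_{n\ge2}V_n(\phi)<\infty$, where $V_n(\phi)$ is the supremum of its oscillations on cylinders of length $n$. We identify $Y$ with $\{(x,t):0\le t<\tau(x)\}$, and set $\tau_*=\inf\tau$ and $\tau_m=\sup_{K_m}\tau$. Each measure in the set $\M_\Phi$ of $\Phi$-invariant probabilities is the normalization of $(\mu'\times\mathrm{Leb})|_Y$ for a $\sigma$-invariant probability $\mu'$ with $\int\tau\dd\mu'<\infty$, its \emph{base measure}. We write $\mu$ for the base measure of $\nu_f$.

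Call $\varphi:Y\to\R$ \emph{regular} if $\Delta_\varphi$ has summable variations and is bounded on each cylinder $[b]$. Linear combinations of $1$, $f$, $g$ and the $\chi_M$ are regular. Put $V(\varphi)=2\sum_{n\ge2}V_n(\Delta_\varphi)$. Then
\begin{equation}\label{eq:dist}
|S_n\Delta_\varphi(x)-S_n\Delta_\varphi(x')|\le V(\varphi)/2\quad\text{if $x$ and $x'$ share their first $n+1$ letters.}
\end{equation}
If $\varphi$ is bounded, with supremum norm $\|\varphi\|$, then for all $y=(x,t)\in Y$ and $n\ge0$,
\begin{equation}\label{eq:time}
|TA_T\varphi(y)-S_n\Delta_\varphi(x)|\le\|\varphi\|\big(t+|T+t-S_n\tau(x)|\big).
\end{equation}
Indeed, the two terms on the left are the integrals of $\varphi$ along the orbit of $(x,0)$ over $[t,T+t]$ and over $[0,S_n\tau(x)]$.

\subsection{Loops}
Fix any symbol $a$. A \emph{loop} is a word $w$ that begins with $a$ and for which $wa$ is admissible. Let $\cW$ be the set of loops. A loop determines a periodic point $\overline w=www\cdots$ and a closed orbit of the flow, with length and integrals
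\[
\ell(w)=S_{|w|}\tau(\overline w),\qquad \varphi(w)=S_{|w|}\Delta_\varphi(\overline w).
\]
Note that $\ell(w)\ge\tau_*|w|$, and that $|\varphi(w)|\le\|\varphi\|\ell(w)$ for bounded $\varphi$. Loops can be concatenated. For regular $\varphi$ we have $\varphi(w^j)=j\varphi(w)$ and, by \eqref{eq:dist},
\begin{equation}\label{eq:add}
|\varphi(ww')-\varphi(w)-\varphi(w')|\le V(\varphi).
\end{equation}

Let $\cV_m$ be the set of admissible words $v$, with $|v|\ge2$, whose first and last letters are at most $m$.

\begin{lemma}\label{lem:close}
For each $m$ there is an at most $m^2$-to-one map $v\mapsto\hat v$ from $\cV_m$ to $\cW$ with the following property. For every regular $\varphi$ there is $C$ such that
\[
|\varphi(\hat v)-S_{|v|-1}\Delta_\varphi(x)|\le C\quad\text{for all }v\in\cV_m\text{ and }x\in[v].
\]
\end{lemma}

\begin{proof}
For each $b\le m$ fix a word $\omega_b$ beginning with $a$ and a word $\omega'_b$ such that $\omega_bb\,\omega'_ba$ is admissible. If $v$ begins with $b$ and ends with $b'$, let $\hat v=\omega_bv\,\omega'_{b'}$. The triple $(b,b',\hat v)$ determines $v$. The sum $\varphi(\hat v)$ consists of $S_{|v|-1}\Delta_\varphi$ at a point of $[v]$ and boundedly many values of $\Delta_\varphi$ on a fixed finite union of cylinders. Now apply \eqref{eq:dist}.
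\end{proof}

\subsection{The weak Gibbs property}
We use the following known result; see \cite[Theorems 1.1 and 1.2]{bs}, \cite[p.~101]{s2} and \cite[Theorem A.4]{bu}.

\begin{theorem}[Buzzi, Sarig]\label{thm:gibbs}
Let $\phi$ be a function of summable variations and zero Gurevich pressure on a topologically mixing countable Markov shift, and let $\mu$ be an equilibrium measure for $\phi$. Then $\mu$ is ergodic, and for each $m$ there is $C$ such that
\begin{equation}\label{eq:gibbs}
C^{-1}\le\frac{\mu([v])}{\exp S_{|v|-1}\phi(x)}\le C\quad\text{for all }v\in\cV_m\text{ and }x\in[v].
\end{equation}
\end{theorem}

The theorem applies to $\phi=\Delta_f$ and the base measure $\mu$ of $\nu_f$. Indeed, the variational principle for the flow \cite{bi,ijt} says that $P^\Phi(f)$ is the supremum of $h_\nu(\Phi)+\int f\dd\nu$ over $\nu\in\M_\Phi$ with $\int f\dd\nu>-\infty$. By Abramov's formula, $h_{\mu'}(\sigma)+\int\Delta_f\dd\mu'$ is therefore nonpositive for compactly supported $\mu'$, and it vanishes for $\mu'=\mu$. The Gurevich pressure satisfies the variational principle and is the supremum of the pressures of compact invariant sets \cite{s1,ijt}. Hence it is zero, and $\mu$ is an equilibrium measure.

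\begin{remark}
Theorem \ref{thm:gibbs} is often stated with the assumption $\sup\phi<\infty$. The general case reduces to that one as follows. All periodic sums of $\phi$ are nonpositive, so closing up orbits shows that $U(b)=\sup\{S_n\phi(x):n\ge1,\ x_1=a,\ x_{n+1}=b\}$ is finite. Appending one letter gives $\phi(x)+U(x_1)-U(x_2)\le\sum_{n\ge2}V_n(\phi)$. The added coboundary changes neither the pressure nor the variations $V_n$ with $n\ge2$, and it only affects the constant in \eqref{eq:gibbs}. Its positive part is $\mu$-integrable, so its integral is zero by the theorems of Birkhoff and Poincar\'e.
\end{remark}

\section{Pressure and pressure at infinity}\label{sec:pressure}

For $\cA\subset\cW$ and regular $\varphi$ let
\[
P_\cA(\varphi)=\limsup_{T\to\infty}\frac1T\log\sum_{w\in\cA,\ T-1\le\ell(w)\le T}e^{\varphi(w)} .
\]
Any other window $[T-d_1,T+d_2]$ of positive length gives the same value, since each window is covered by finitely many translates of the other. Adding a constant to $\varphi$ adds the same constant to $P_\cA(\varphi)$. The pressure of a union of two sets is the larger of their pressures. Moreover,
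\begin{equation}\label{eq:lip}
P_\cA(f+qg)\le P_\cA(f+q'g)+|q-q'|\,\|g\|\quad\text{for all }q,q'\in\R .
\end{equation}

\begin{definition}
For $\theta>0$ and an integer $M\ge0$, let $\cW(\theta,M)=\{w\in\cW:\chi_M(w)\le\theta\ell(w)\}$ and $P_{\theta,M}=P_{\cW(\theta,M)}$. The \emph{pressure} and the \emph{pressure at infinity} of $\varphi$ are
\[
P^\Phi(\varphi)=P_\cW(\varphi),\qquad P^\Phi_\infty(\varphi)=\inf_{\theta,M}P_{\theta,M}(\varphi).
\]
\end{definition}

These are the definitions of \cite[Section 3.3 and Definition 4.1]{ijv}, since loops correspond bijectively to the pairs $(x;s)$ with $x\in[a]$, $s>0$ and $\Phi_s(x,0)=(x,0)$. We allow $M=0$, for which $\chi_0=0$ and $P_{\theta,0}=P^\Phi$. This lets us treat all parts of Theorem \ref{thm:main} at once.

A sequence in $\M_\Phi$ tends to zero in the cylinder topology, written $\nu_n\to0$, if $\nu_n(\widetilde K_M)\to0$ for every $M$. As $\tau$ is bounded on each cylinder, this agrees with the definition in \cite{ijv}. Set
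\[
\beta(g)=\sup_{\nu\in\M_\Phi}\int g\dd\nu,\qquad\beta_\infty(g)=\sup_{\nu_n\to0}\limsup_{n\to\infty}\int g\dd\nu_n .
\]

\begin{remark}
This remark is not needed later. It shows that Theorem \ref{thm:main} is unchanged if $P^\Phi_\infty$ is defined by measures, using a penalization as in \cite[Lemma 4.2]{ijv}. Let $\varphi=f+q(g-\gamma)$, and let $P^*_{\theta,M}(\varphi)$ be the supremum of $h_\nu(\Phi)+\int\varphi\dd\nu$ under the constraint $\nu(\widetilde K_M)\le\theta$. Both $p=P_{\theta,M}(\varphi)$ and $p=P^*_{\theta,M}(\varphi)$ satisfy
\[
p-t\theta\le P^\Phi(\varphi-t\chi_M)\le\max\{p,\,P^\Phi(\varphi)-t\theta\}\qquad(t\ge0).
\]
To see this, split the loops, or the measures in the variational principle, according to whether they satisfy the constraint. (For the variational principle, replace $\chi_M$ by a continuous function with the same integrals over fibres.) Letting $\theta\to0$ on the left and $t\to\infty$ on the right gives $\inf_\theta p=\inf_tP^\Phi(\varphi-t\chi_M)$ in both cases. Hence $P^\Phi_\infty(\varphi)=\inf_{\theta,M}P^*_{\theta,M}(\varphi)$. By choosing $\nu_n$ almost optimal for $(\theta,M)=(1/n,n)$, we see that this equals $\sup_{\nu_n\to0}\limsup_n\big(h_{\nu_n}(\Phi)+\int\varphi\dd\nu_n\big)$.
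\end{remark}

\section{Rate functions}\label{sec:rate}

Replacing $g$ by $g-\gamma$, we assume from now on that $\gamma=0$. Define
\[
I_{\theta,M}=\inf_{q\ge0}P_{\theta,M}(f+qg).
\]
This number is at most $P^\Phi(f)=0$, and it can only decrease when $\theta$ decreases or $M$ increases. Since two infima commute,
\begin{equation}\label{eq:rates}
I_{\theta,0}=I^{f,g}(0),\qquad I_{\theta,M}\downarrow I^{f,g}_\infty(0)\quad\text{as }\theta\to0,\ M\to\infty .
\end{equation}

The conditions $\gamma<\beta(g)$ and $\gamma<\beta_\infty(g)$ serve only to produce one loop.

\begin{lemma}\label{lem:seed}
Let $\theta>0$. Suppose that $\beta(g)>0$ and $M=0$, or that $\beta_\infty(g)>0$ and $M$ is arbitrary. Then $\cW(\theta,M)$ contains a loop $u$ with $g(u)>0$.
\end{lemma}

\begin{proof}
Let $\lambda=\|g\|/\theta>0$ and $\varphi=g-\lambda\chi_M$. In both cases some $\nu\in\M_\Phi$ has $\int\varphi\dd\nu>0$. Birkhoff's theorem and Poincar\'e recurrence, applied to its base measure, give a point $x$ with $S_n\Delta_\varphi(x)\to\infty$ and $x_{n+1}=x_1$ for infinitely many $n$. Lemma \ref{lem:close}, with $m=x_1$, then gives a loop $u$ with $\varphi(u)>0$. Thus $0\le\lambda\chi_M(u)<g(u)\le\lambda\theta\ell(u)$.
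\end{proof}

\begin{proposition}\label{prop:spr}
If $f$ is SPR and $\int g\dd\nu_f<0$, then $I^{f,g}(0)<0$.
\end{proposition}

\begin{proof}
It is enough to find $q>0$ with $P^\Phi(f+qg)\le0$. Indeed, applying this to $g+\delta$ for a small $\delta>0$ gives $P^\Phi(f+qg)\le-q\delta$.

By the SPR property and \eqref{eq:lip}, there are $\theta>0$, $M\ge a$ and $\epsilon\in(0,1)$ with $P_{\theta,M}(f+\epsilon g)<0$. Let $\cU_k$ be the set of words in $\cV_M$ in which exactly $k+1$ letters are at most $M$, and put
\[
Z_k(q)=\sum_{v\in\cU_k}\sup_{[v]}\exp S_{|v|-1}\Delta_{f+qg}.
\]
Cutting a word at the $(k+1)$-st such letter shows that $Z_{k+l}(q)\le Z_k(q)Z_l(q)$. Let $n_k$ be the $k$-th return time to $K_M$, and let $G_k=S_{n_k}\Delta_g$. The cylinders $[v]$ with $v\in\cU_k$ partition $K_M$ up to a null set. So by \eqref{eq:dist} and \eqref{eq:gibbs} there is a constant $C_0$ such that
\begin{equation}\label{eq:ZG}
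C_0^{-1}Z_k(q)\le\int_{K_M}e^{qG_k}\dd\mu\le C_0Z_k(q)\quad\text{for all }k\ge1\text{ and }q\in[0,1].
\end{equation}

We first show that $Z_1(\epsilon)<\infty$. For $v\in\cU_1$, Lemma \ref{lem:close} gives $\chi_M(\hat v)\le\tau_M+C$. Hence, if $L$ is large, $\hat v\in\cW(\theta,M)$ whenever $\ell(\hat v)\ge L$. These words contribute to $Z_1(\epsilon)$ at most
\[
C\sum_{w\in\cW(\theta,M),\ \ell(w)\ge L}e^{f(w)+\epsilon g(w)},
\]
which is finite for large $L$ because $P_{\theta,M}(f+\epsilon g)<0$. Each remaining word contributes at most $Ce^{\|g\|L}\mu([v])$, and these terms are summable. It follows from \eqref{eq:ZG} that $Z_1(q)<\infty$ for all $q\in[0,\epsilon]$.

Choose $\kappa>0$ with $\int\Delta_g\dd\mu<-\kappa$. Since $\mu$ is ergodic and $n_k\ge k$, the sets $H_k=\{x\in K_M:G_k(x)>-\kappa k\}$ satisfy $\mu(H_k)\to0$. Fix $r>0$ with $C_0e^{-\kappa r}<1$, and take $q=r/k$ with $k>r/\epsilon$. We integrate separately off $H_k$ and on $H_k$. By \eqref{eq:ZG} and H\"older's inequality,
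\[
Z_k(q)\le C_0e^{-\kappa r}+C_0\,\mu(H_k)^{1-q/\epsilon}\big(C_0Z_1(\epsilon)^k\big)^{q/\epsilon}.
\]
As $kq=r$ is fixed, the last term tends to zero when $k\to\infty$. Thus $Z_k(q)<1$ for some $k$ and some $q\in(0,\epsilon)$, and submultiplicativity gives $\sum_jZ_j(q)<\infty$. For every loop $w$, the word $wa$ belongs to some $\cU_j$. Therefore $\sum_{w\in\cW}e^{f(w)+qg(w)}<\infty$, and so $P^\Phi(f+qg)\le0$.
\end{proof}

\section{Large deviations}\label{sec:ldp}

We keep the normalization $\gamma=0$. For $\theta>0$ and $M\ge0$ we estimate the measure of
\[
E_T(\theta,M)=\{y\in R_T(m):A_Tg(y)>0,\ A_T\chi_M(y)<\theta\}.
\]

\subsection{Proof of the upper bounds}

\begin{proposition}\label{prop:upper}
For every $m\in\N$,
\[
\limsup_{T\to\infty}\frac1T\log\nu_f(E_T(\theta,M))\le I_{2\theta,M}.
\]
\end{proposition}

\begin{proof}
Let $T>\tau_m$ and $y=(x,t)\in E_T(\theta,M)$. Define $n\ge1$ by $S_n\tau(x)\le T+t<S_{n+1}\tau(x)$. Then $v=x_1\cdots x_{n+1}$ belongs to $\cV_m$, and both $t$ and $T+t-S_n\tau(x)$ lie in $[0,\tau_m]$. By \eqref{eq:time} and Lemma \ref{lem:close},
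\[
|\ell(\hat v)-T|\le C,\qquad g(\hat v)\ge-C,\qquad\chi_M(\hat v)\le\theta T+C .
\]
In particular $\hat v\in\cW(2\theta,M)$ if $T$ is large. Fix $q\ge0$. By \eqref{eq:gibbs} and Lemma \ref{lem:close},
\[
\mu([v])\le Ce^{f(\hat v)}\le Ce^{qC}e^{f(\hat v)+qg(\hat v)}.
\]
The sets $[v]\times[0,\tau_m)$ cover $E_T(\theta,M)$, and $v\mapsto\hat v$ is at most $m^2$-to-one. Hence
\[
\nu_f(E_T(\theta,M))\le Ce^{qC}\sum_{w\in\cW(2\theta,M),\ |\ell(w)-T|\le C}e^{f(w)+qg(w)} .
\]
The exponential growth rate of the right side is $P_{2\theta,M}(f+qg)$. Take the infimum over $q$.
\end{proof}

\subsection{Proof of the lower bounds}

Fix a loop $z$, and let $m$ be at least as large as all of its letters.

\begin{proposition}\label{prop:lower}
If $\cW(\theta/2,M)$ contains a loop $u$ with $g(u)>0$, then
\[
\liminf_{T\to\infty}\frac1T\log\nu_f(E_T(\theta,M))\ge I_{\theta/2,M}.
\]
\end{proposition}

\begin{proof}
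Write $I=I_{\theta/2,M}$ and $\eta=\theta-\chi_M$. Let $V$ be the largest of $V(1)$, $V(f)$, $V(g)$ and $V(\eta)$. For a loop $w$ put $X(w)=g(w)-V-1$; the shift by $V+1$ will absorb the errors in \eqref{eq:add}.

\smallskip
\emph{Step 1: the choice of $q$.} Split $\cW(\theta/2,M)$ into $\cA^+=\{X\ge0\}$ and $\cA^-=\{X<0\}$, and let $p^\pm(q)=P_{\cA^\pm}(f+qg)$. Then $\max\{p^+,p^-\}\ge I$ on $[0,\infty)$. By \eqref{eq:lip}, each of $p^\pm$ is either continuous or identically $-\infty$. All high powers of $u$ lie in $\cA^+$, so
\[
p^+(q)\ge\frac{f(u)+qg(u)}{\ell(u)}.
\]
Thus $I$ is finite, and there is a least $q\ge0$ with $p^+(q)\ge I$. We fix this $q$. If $q>0$, then $p^-\ge I$ on $[0,q)$, and hence $p^-(q)\ge I$ as well.

\smallskip
\emph{Step 2: the blocks.} Fix $\alpha<I$. We claim that there is a finite set $\cB^+\subset\cA^+$, all of whose words have the same number of letters, such that
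\begin{equation}\label{eq:blocks}
\sum_{w\in\cB^+}e^{f(w)-\alpha\ell(w)+qX(w)}\ge e^{(1+|\alpha|)V}\qquad\text{and}\qquad\eta(w)\ge V+1\ \text{ for all }w\in\cB^+.
\end{equation}
Indeed, since $p^+(q)>\alpha$, the same sum taken over all $w\in\cA^+$ with $L-1\le\ell(w)\le L$ grows exponentially along some sequence $L\to\infty$. These loops have at most $L/\tau_*$ letters and satisfy $\eta(w)\ge\theta(L-1)/2$. So it suffices to take $L$ large, keep the number of letters that contributes most, and retain finitely many terms.

If $q>0$, choose $\cB^-\subset\cA^-$ in the same way. If $q=0$, put $\cB^-=\emptyset$. Let $B$ be an upper bound for $\ell$ and $|X|$ on $\cB^+\cup\cB^-$.

\smallskip
\emph{Step 3: concatenation.} Given a large $T$, we build a tree. Its vertices are concatenations $W=w_1\cdots w_k$ of blocks, and we write $D(W)=\sum_iX(w_i)$. The root is the empty word, on which $\ell$, $f$ and $D$ vanish. A vertex $W$ is a leaf if $\ell(W)>T-B-2V$. Otherwise its children are the words $Ww$, where
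\[
w\in\cB^-\ \text{ if }qD(W)>0,\qquad w\in\cB^+\ \text{ if }qD(W)\le0 .
\]
The tree is finite because $\ell(W)\ge\tau_*|W|$. Siblings are distinct words with the same number of letters, so different leaves define disjoint cylinders.

If $q>0$, the rule keeps $D$ in $[-B,B]$. If $q=0$, it keeps $D\ge0$. In both cases every vertex satisfies
\begin{equation}\label{eq:steer}
D(W)\ge-B,\qquad qD(W)\le qB .
\end{equation}
By \eqref{eq:add}, a leaf $W$ made of $k$ blocks therefore satisfies
\begin{equation}\label{eq:leaf}
T-B-2V<\ell(W)\le T-V,\qquad k\ge\frac{\ell(W)}{B+V},\qquad g(W)\ge k-B,\qquad\eta(W)\ge k .
\end{equation}

Give each vertex the weight $e^{f(W)-\alpha\ell(W)+qD(W)}$. By \eqref{eq:add} and \eqref{eq:blocks}, the total weight of the children of a vertex is at least the weight of that vertex. The root has weight $1$, so the leaves have total weight at least $1$. Using \eqref{eq:steer} and \eqref{eq:leaf}, we get
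\begin{equation}\label{eq:mass}
\sum_{W\text{ leaf}}e^{f(W)}\ge C^{-1}e^{\alpha T}.
\end{equation}

\smallskip
\emph{Step 4: return to the flow.} Fix an integer $r\ge1+(B+3V)/\tau_*$. Let $W$ be a leaf made of $k$ blocks, and let $y=(x,t)\in[Wz^ra]\times[0,\tau_*)$. By \eqref{eq:dist} and \eqref{eq:leaf},
\[
0\le T+t-S_{|W|}\tau(x)<r\tau_* .
\]
So $\Phi_Ty$ lies above one of the letters of $z^r$. As $x_1=a\le m$, this gives $y\in R_T(m)$. By \eqref{eq:dist}, \eqref{eq:time} and \eqref{eq:leaf}, both $TA_Tg(y)$ and $TA_T\eta(y)$ are at least $k-C$, and this is positive for every leaf once $T$ is large. Hence $y\in E_T(\theta,M)$. Finally, \eqref{eq:gibbs}, \eqref{eq:add} and \eqref{eq:mass} give
\[
\nu_f(E_T(\theta,M))\ge\frac{\tau_*}{\int\tau\dd\mu}\sum_{W\text{ leaf}}\mu([Wz^ra])\ge C^{-1}\sum_{W\text{ leaf}}e^{f(W)}\ge C^{-1}e^{\alpha T}
\]
for all large $T$. Let $\alpha$ increase to $I$.
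\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $m$ as in Proposition \ref{prop:lower}. This choice does not depend on $g$, $\gamma$, $Q$ or $M$.

We have $Y^g_T(0)=E_T(1,0)$. So the limit in (a) follows from Lemma \ref{lem:seed} and Propositions \ref{prop:upper} and \ref{prop:lower} with $M=0$, by \eqref{eq:rates}. The negativity in (a) is Proposition \ref{prop:spr}.

Next, $Y^g_T(0;Q,M)=E_T(1/Q,M)$. If $\beta_\infty(g)>0$, Lemma \ref{lem:seed} and Proposition \ref{prop:lower} bound the lower limit from below by $I_{1/(2Q),M}\ge I^{f,g}_\infty(0)$. Proposition \ref{prop:upper} bounds the upper limit from above by $I_{2/Q,M}$, which tends to $I^{f,g}_\infty(0)$ as $Q,M\to\infty$ by \eqref{eq:rates}. This proves (c), and it proves the estimates in (b) with $\delta(Q,M)=I_{2/Q,M}-I^{f,g}_\infty(0)$. If $f$ is SPR, taking $q=0$ gives $I^{f,g}_\infty(0)\le P^\Phi_\infty(f)<0$.
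\end{proof}

\subsection{Further consequences}

\begin{proof}[Proof of Corollary \ref{cor:decay}]
Proposition \ref{prop:upper} holds for every $m$. For the first claim, apply it with $M=0$, together with Proposition \ref{prop:spr}, to the two functions $\pm(g-\int g\dd\nu_f)-\epsilon$. For the second, apply it to $g\equiv1$. This bounds the exponential rate of $\nu_f(R_T(m;Q,M))$ by $P_{2/Q,M}(f)$, which is negative for large $Q$ and $M$.
\end{proof}

\end{document}
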